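\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\d{\partial}
\newcommand{\Yb}{\bar Y}
\newcommand{\curl}{\operatorname{curl}}
\begin{document}

\begin{center}
{\LARGE Recognising the Kerr geometry\\[2mm] from its ultrarelativistic limits}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend the boost of the Kerr geometry into an arbitrary direction
\cite{BN96} to general isolated sources of linearised gravity, and find all
those whose limits look like finitely many massless particles. Although no
symmetry is assumed, their fields turn out to be stationary, and they are
classified by algebraic curves. A single particle characterises Kerr.
\end{abstract}

\section*{1) Introduction}

The Kerr geometry solves the vacuum equations, but it has a source in the sense
of distributions. Its Kerr--Schild form makes the mixed Einstein tensor linear
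in the deviation from the flat background. This yields an energy-momentum
tensor supported on the disk which spans the singular ring \cite{BN94}.
Boosting this tensor at fixed energy and fixed spin parameter $a$ produces an
impulsive pp-wave, a relative of the Aichelburg--Sexl (AS) field of a massless
particle \cite{AS}.

Balasin and Nachbagauer performed the limit along the axis \cite{BN95} and then
at an arbitrary angle $\alpha$ to it \cite{BN96}. They treated general $\alpha$
as a series in $\sin\alpha$, and for $\alpha=\pi/2$ they found a single AS
particle, displaced by $a$ from the centre. Barrab\`es and Hogan confirmed this
by boosting the curvature \cite{BH03}. Scaling the longitudinal part of the
spin parameter to zero, they obtained a displaced AS particle for every
direction \cite{BH04}. Adamo, Cristofoli and Tourkine \cite{ACT} derived the
same profile at fixed spin parameter from scattering amplitudes. Thus a body
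with infinitely many multipoles looks from outside like a structureless
particle, whichever way it is boosted. This is exceptional, since the
transversal limit of a static axisymmetric field retains all its multipoles
\cite{PG,BH01}.

These works start from a given field and calculate its limit. Here we solve the
inverse problem. We admit any isolated source, which may depend on time and
radiate, and ask when its limits agree at large distance with finitely many AS
particles. If this happens for an open set of directions, we show that it
happens for all directions, that the exterior field is stationary, and that the
particles trace out algebraic curves. Every curve of the type we obtain does
occur. The curves of degree one give Kerr, while irreducible curves of higher
degree give fields which are not superpositions of Kerr fields. Finally we
discuss the one-particle case, where we determine how many directions are
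needed to recognise Kerr.

\section*{2) Boosting a general source}

We use $G=c=1$ and signature $(-+++)$. By an \emph{isolated source} we mean a
real symmetric tensor distribution $T^{ab}$ on Minkowski space such that
\begin{enumerate}
\item[(i)] $\d_aT^{ab}=0$, and the support lies in a tube $|x|\le R$;
\item[(ii)] the time translates of $T^{ab}$ form a bounded set of
distributions;
\item[(iii)] $T^{ab}(s-n\cdot x,\,x)$ is a distribution in $x$ which depends
smoothly on $s\in\mathbb R$ and on the unit vector $n$.
\end{enumerate}
Conditions (ii) and (iii) hold for bounded smooth tensors and for all
time-independent distributions, including the Kerr source. By (i) and (ii),
$T^{ab}$ is tempered. Its \emph{exterior field} is the curvature, in $|x|>R$, of
the retarded solution of the linearised Einstein equations. Statements about
this field are therefore of first order in the mass, which is the order retained
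in the ultrarelativistic limit.

For a boost in the direction $n$ put
$$
u=t-n\cdot x,\qquad \sigma=t+n\cdot x,\qquad q_a=\d_a\sigma,
$$
and write $x_\parallel$, $x_\perp$ for the parts of $x$ along and across $n$.
The limit of a time-dependent source depends on the epoch $s$ at which it is
taken, so we first translate $t$ by $s$. We then pull back by
$(u,\sigma)\mapsto(\Lambda u,\sigma/\Lambda)$ and divide by
$\gamma=(\Lambda+\Lambda^{-1})/2$ to keep the energy fixed. Evaluated on a test
function $\varphi$, the $uu$-component becomes
$$
\frac{\Lambda}{\gamma}\int d\sigma\,du'\,d^2x_\perp\;
T_{uu}(u',s+\sigma/\Lambda,x_\perp)\,
\varphi\bigl((u'-s)/\Lambda,\sigma,x_\perp\bigr).
$$
By (i) the range of $u'$ stays bounded, and by (iii) we may let
$\Lambda\to\infty$ in both factors. All other components carry at least one
power of $\Lambda$ less and disappear. Since $T_{uu}=\frac14T^{ab}q_aq_b$, the
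limit is
\begin{equation}\label{limit}
\delta(u)\,\mu(x_\perp)\,\d_au\,\d_bu,\qquad
\mu(x_\perp)=\int dx_\parallel\;T^{ab}q_aq_b\Big|_{\sigma=s}.
\end{equation}
As in \cite{BN96}, we assign to it the pp-wave
$-du\,d\sigma+dx_\perp^2+f\,\delta(u)\,du^2$ with profile
\begin{equation}\label{profile}
f(x_\perp)=-8\int d^2x'_\perp\;\mu(x'_\perp)\log\frac{|x_\perp-x'_\perp|}{\rho_0},
\end{equation}
where $\rho_0$ is an arbitrary length.

To compare different directions we use a stereographic coordinate $Y$ and a
complex null vector $m$ orthogonal to $n$,
$$
n=\frac{\bigl(Y+\Yb,\,-i(Y-\Yb),\,1-|Y|^2\bigr)}{1+|Y|^2},\qquad
m=\bigl(1-Y^2,\;i(1+Y^2),\;-2Y\bigr).
$$
The direction $Y=\infty$ is included by continuity. One has
$m=(1+|Y|^2)(e_1+ie_2)$ for a right-handed orthonormal frame $(e_1,e_2,n)$, so
$\zeta=m\cdot x$ is a complex coordinate on the wave front. Moreover
\begin{equation}\label{dbar}
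\d_{\Yb}m=0,\qquad \d_{\Yb}n=\kappa\,m,\qquad \kappa=(1+|Y|^2)^{-2}.
\end{equation}
For a polynomial $G$ define
$$
Z[G]=\int d^2x_\perp\,\mu\,G(\zeta)
=\int d^4x\;\delta(\sigma-s)\,T^{ab}q_aq_b\,G(\zeta),\qquad Z_l=Z[\zeta^l].
$$
These moments are smooth functions of $(s,Y)$. They determine the profile
outside the disk $|x_\perp|\le R$, where (\ref{profile}) gives
\begin{equation}\label{F}
\d_\zeta f=-4F,\qquad F=\sum_{l\ge0}\frac{Z_l}{\zeta^{l+1}},\qquad
|\zeta|>R\,(1+|Y|^2).
\end{equation}

We say that the limit \emph{consists of $N$ particles} if, outside some disk,
$f$ is a sum of $N\ge0$ AS profiles with distinct centres $\zeta_j$ and real
non-zero energies $p_j$. Equivalently,
\begin{equation}\label{particles}
Z[G]=\sum_{j=1}^Np_j\,G(\zeta_j)\qquad\text{for all polynomials }G.
\end{equation}
This is a condition on the distant profile only. The distribution $\mu$ may well
be extended, as it is for Kerr.

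Energy-momentum conservation relates neighbouring directions. Let
$m_a=\d_a\zeta$, and let $X[G]$ be defined like $Z[G]$ with $q_aq_b$ replaced by
$q_am_b$. Testing (i) against $q_a\,G(\zeta)\,\delta(\sigma-s)$ gives
$X[G']=\d_sZ[G]$. On the other hand (\ref{dbar}) gives
$\d_{\Yb}Z[G']=2\kappa X[G']-\kappa\,\d_sZ[\zeta G']$. Together they yield
\begin{equation}\label{recursion}
\d_{\Yb}Z[G']+\kappa\,\d_sZ[\zeta G'-2G]=0 .
\end{equation}
Recursions of this type are familiar from the higher-spin charges at null
infinity \cite{FPR}. Testing (i) against $m_a\,\zeta\,\delta(\sigma-s)$ we also
find
\begin{equation}\label{press}
\int d^4x\;\delta(\sigma-s)\,T^{ab}m_am_b=\d_sX[\zeta]=\tfrac12\,\d_s^2Z_2 ,
\end{equation}
which is Press's form of the quadrupole formula \cite{Press}.

\section*{3) Recovering the field}

Suppose that all $Z_l$ are independent of $s$ for all directions. We show that
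they then determine the exterior field.

The first step is the argument for non-radiating sources \cite{DW}. Put
$\tau^{ab}=\int d^4x\,\delta(\sigma-s)T^{ab}$, let a dot denote $\d_s$, and let
a tilde denote trace reversal. Conservation gives $\ddot\tau^{ab}q_b=0$, and
(\ref{press}) gives $\ddot\tau^{ab}m_am_b=0$. The transverse part of
$\ddot\tau$ is therefore pure trace, and
$\ddot{\tilde\tau}_{ab}=q_{(a}v_{b)}$ for some $v_b$. Up to a constant factor,
the curvature is the retarded potential of the tensor $S_{abcd}$ obtained from
$\d_a\d_c\tilde T_{bd}$ by antisymmetrising in $ab$ and in $cd$. The integral of
$S_{abcd}$ over the plane $\sigma=s$ is the same antisymmetrisation of
$q_aq_c\ddot{\tilde\tau}_{bd}$, which vanishes. Hence $S$ annihilates every
plane wave $\chi(t+n\cdot x)$ with $\chi$ a Schwartz function.

Now fix $x$ with $|x|>R$, and smear the curvature in time with
$\chi(t)=\int d\omega\,\hat\chi(\omega)e^{i\omega t}$, where
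$\hat\chi\in C_c^\infty(\mathbb R\setminus\{0\})$. The result is proportional to
the value of $S$ on $\chi(t'+|x-x'|)/|x-x'|$. We insert the addition theorem
$$
\frac{e^{i\omega|x-x'|}}{|x-x'|}=\frac{i\omega}{4\pi}\sum_{l\ge0}
\frac{2l+1}{i^l}\,h^{(1)}_l(\omega|x|)\int d\Omega_n\,
P_l\Bigl(\frac{n\cdot x}{|x|}\Bigr)\,e^{i\omega n\cdot x'} .
$$
It converges with all derivatives in $(\omega,x')$, uniformly for $\omega$ in
the support of $\hat\chi$ and $|x'|\le R'<|x|$. The test function is thus a
limit, in the Schwartz topology near the tube, of superpositions of plane
waves, and $S$ annihilates it. So the temporal Fourier transform of the exterior
field is supported at $\omega=0$. The field is a polynomial in $t$, and by (ii)
it is independent of $t$.

Next we average $T^{ab}$ over longer and longer time intervals. By (ii) a
subsequence of these averages converges to a time-independent conserved
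distribution. Each average has the same exterior field and the same $Z_l$ as
$T^{ab}$, and so has the limit. We may therefore assume that $T^{ab}$ is
stationary.

Put $\varrho=T^{00}+T^{kk}$ and $j^i=T^{0i}$. Conservation, tested against
$\bar m_k\zeta^{l+1}$, gives $\int T^{ik}m_i\bar m_k\,\zeta^l\,d^3x=0$. This
allows us to replace $T^{ik}n_in_k$ by $T^{kk}$ in $Z_l$, so that
\begin{equation}\label{Zstat}
Z_l=\int d^3x\,(\varrho+2\,n\cdot j)\,\zeta^l .
\end{equation}
Let $U$ and $A$ be the Poisson integrals of $\varrho$ and $j$ with kernel
$1/|x-x'|$. The metric perturbation has $h_{00}=2U$ and $h_{0i}=-4A_i$. Outside
the source $\curl A=-\nabla V$, with $V$ harmonic and zero at infinity. Up to
sign, the electric and magnetic parts of the exterior field are the Hessians of
the real and imaginary parts of
$$
\Xi=U+2iV=\sum_{l\ge0}\Xi_l,\qquad
\Xi_l=\frac{(2l-1)!!}{l!}\,\frac{H_l(x)}{r^{2l+1}},\qquad r=|x| .
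$$
Here $H_l$ is a complex harmonic polynomial, homogeneous of degree $l$.

With this normalisation $U$ contributes $\int\varrho\,\zeta^l$ to $H_l(m)$. The
function $-r\d_rV=x\cdot\curl A$ is the Poisson integral of $x\cdot\curl j$.
Using $m\times x=i(x_\parallel m-\zeta n)$ and
$\int j\cdot\nabla(x_\parallel\zeta^l)=0$ we get
$$
\int(x\cdot\curl j)\,\zeta^l=l\int\zeta^{l-1}\,j\cdot(m\times x)
=-i(l+1)\int(n\cdot j)\,\zeta^l .
$$
Hence $2iV$ contributes $2\int(n\cdot j)\zeta^l$, and comparison with
(\ref{Zstat}) shows that
\begin{equation}\label{ZH}
Z_l(Y)=H_l(m(Y)).
\end{equation}
In particular $Z_l$ is a polynomial in $Y$ of degree at most $2l$. A harmonic
polynomial which vanishes on the complex null cone is zero, so by counting
dimensions every such polynomial in $Y$ corresponds to exactly one $H_l$.

The inverse of (\ref{ZH}) is a contour integral of Whittaker's type (see
\cite{Hitchin}),
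\begin{equation}\label{contour}
\Xi(x)=\frac i\pi\oint F\bigl(Y,\,m(Y)\cdot x\bigr)\,dY,\qquad r>R .
\end{equation}
The contour is the great circle $n\cdot x=0$, oriented as the boundary of the
hemisphere $n\cdot x>0$. On it $|m\cdot x|=r(1+|Y|^2)$, so that (\ref{F})
converges. To prove (\ref{contour}), note that $dY/(m\cdot x)$ has a single pole
in this hemisphere, with residue $-1/2r$. The formula therefore holds for
$Z_l=(c\cdot m)^l$ and $\Xi=1/|x-c|$ with $c$ small. Expanding in $c$ proves it
order by order, since the powers $(c\cdot m)^l$ span the polynomials of degree
at most $2l$. We have obtained the following result.

\begin{quote}\em
If the moments $Z_l$ of an isolated source do not depend on $s$, then they are
polynomials in $Y$ of degree at most $2l$. The exterior field is stationary and
is given by (\ref{contour}).
\end{quote}

For the Kerr source with mass $M$, centre $x_0$ and angular momentum
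$M\mathbf a$, the function $\Xi$ is the well-known complex shift of the Newtonian
potential \cite{Newman},
\begin{equation}\label{Kerr}
\Xi=\frac M{\sqrt{(x-c)\cdot(x-c)}},\qquad F=\frac M{\zeta-c\cdot m},\qquad
c=x_0+i\mathbf a .
\end{equation}
Its limit consists of one particle at $(x_0)_\perp+n\times\mathbf a$, in
agreement with \cite{BH04,ACT}. In the coordinates of \cite{BN96}, and per unit
energy, the exterior profile is
$$
f=-8\log\frac{\sqrt{\bar x^2+(y+a\sin\alpha)^2}}{\rho_0}.
$$
The term linear in $\sin\alpha$ is the exterior first-order correction found
there, and $\alpha=\pi/2$ gives their transversal limit.

\section*{4) Finitely many particles}

We return to a general time-dependent source. Assume that its limit consists of
finitely many particles for every $s$ and for every $Y$ in a non-empty open set
$O$. The number $N(s,Y)$ need not be bounded, and no continuity of the centres
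or energies is assumed.

Some regularity is automatic. By (\ref{particles}) the infinite Hankel matrix
$(Z_{i+k})$ has rank $N$, and
$$
D_N:=\det(Z_{i+k})_{0\le i,k<N}=\prod_jp_j\prod_{i<j}(\zeta_i-\zeta_j)^2\neq0 .
$$
The sets $\{N\le k\}$ are therefore closed in $\mathbb R\times O$. By Baire's
theorem every non-empty open subset contains another on which $N$ is bounded,
and there $N$ takes its maximum on an open set. Thus $N$ is locally constant on
a dense open set $\Omega\subset\mathbb R\times O$. The coefficients of
\begin{equation}\label{P}
P=\prod_j(\zeta-\zeta_j)=\zeta^N+a_1\zeta^{N-1}+\dots+a_N
\end{equation}
satisfy
\begin{equation}\label{prony}
Z_{l+N}+a_1Z_{l+N-1}+\dots+a_NZ_l=0,\qquad l\ge0 .
\end{equation}
The first $N$ of these equations have determinant $\pm D_N$, so the $a_k$ are
smooth on $\Omega$. Locally the simple roots $\zeta_j$ are then smooth, and so
are the $p_j$, which solve a Vandermonde system.

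We may now insert (\ref{particles}) into (\ref{recursion}). This gives
$$
\sum_j\Bigl\{\d_{\Yb}p_j\,G'+p_j\,\d_{\Yb}\zeta_j\,G''
+\kappa\,\d_sp_j\,(\zeta_jG'-2G)
+\kappa\,p_j\,\d_s\zeta_j\,(\zeta_jG''-G')\Bigr\}=0,
$$
where $G$ and its derivatives are taken at $\zeta_j$. By Hermite interpolation
the $3N$ numbers $G(\zeta_j)$, $G'(\zeta_j)$, $G''(\zeta_j)$ can be prescribed
freely. Their coefficients vanish separately, so each particle obeys
\begin{equation}\label{motion}
\d_sp_j=0,\qquad \d_{\Yb}p_j=\kappa\,p_j\,\d_s\zeta_j,\qquad
\d_{\Yb}\zeta_j+\kappa\,\zeta_j\,\d_s\zeta_j=0 .
\end{equation}
Differentiating the second equation with respect to $s$ and using the first, we
find $\d_s^2\zeta_j=0$. The particles cannot accelerate. Hence
$\d_s^{l+1}Z_l=0$ on $\Omega$, and by continuity on all of $\mathbb R\times O$.
For $Y\in O$ the moments are polynomials in $s$, and (ii) forces them to be
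constant.

This conclusion extends to all directions. For $\chi(s)=e^{-s^2}$ the function
$$
\int ds\;\chi(s-s_0)\,\d_sZ_l=-\int d^4x\;T^{ab}q_aq_b\,\zeta^l\,\chi'(\sigma-s_0)
$$
is real-analytic in $Y$, because $T^{ab}$ is tempered and has bounded spatial
support. It vanishes on $O$ and therefore everywhere. Convolution with a
Gaussian is injective on tempered distributions, so $\d_sZ_l=0$ for all $Y$. By
section 3 the exterior field is stationary and the $Z_l$ are polynomials in $Y$.

It remains to identify these polynomials. Choose a small disk $B\subset O$ on
which $N$ is constant. If $N=0$, all $Z_l$ vanish identically. Otherwise the
$p_j$ and $\zeta_j$, being determined by the moments, do not depend on $s$, and
(\ref{motion}) shows that they are holomorphic on $B$. Since the $p_j$ are real,
they are constant.

By Cramer's rule the $a_k$ extend to rational functions of $Y$, with poles at
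most at the finitely many zeros of $D_N$. The relations (\ref{prony}) then hold
identically in $Y$. They say that $F=Q/P$, where $Q$ is a polynomial in $\zeta$
of degree less than $N$, with coefficients rational in $Y$. Where $D_N\ne0$ this
fraction is in lowest terms, since a cancellation would give a shorter
recurrence and make $D_N$ vanish. Every root of $P$ is then a pole of $F$, and
by (\ref{F}) it satisfies $|\zeta|\le R(1+|Y|^2)$. It follows that
$|a_k|\le C(1+|Y|^2)^k$, and hence
\begin{equation}\label{degree}
a_k\ \text{is a polynomial in $Y$ of degree at most }2k .
\end{equation}
A curve $P=0$ of the form (\ref{P}), (\ref{degree}) will be called a
\emph{spectral curve} of degree $N$. Curves of this form appear in Hitchin's
theory of monopoles \cite{Hitchin}, where they obey further conditions which are
absent here.

Decompose $P$ into irreducible factors $P_\nu$, monic in $\zeta$. They are
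distinct, because the roots over $B$ are simple. The bound on the roots shows
that each of them defines a spectral curve. The residue $Q/\d_\zeta P$ of $F$ is
a rational function on the irreducible curve $P_\nu=0$. It is a real constant
$p_\nu$ on a sheet over $B$, and so on the whole curve. Partial fractions now
give
\begin{equation}\label{main}
F(Y,\zeta)=\sum_\nu p_\nu\,\frac{\d_\zeta P_\nu(Y,\zeta)}{P_\nu(Y,\zeta)} .
\end{equation}

Conversely, take any finite collection of spectral curves and real weights, and
define $Z_l$ by (\ref{main}) and (\ref{F}). By Newton's identities $Z_l$ is a
polynomial of degree at most $2l$. The total mass $M=Z_0$ is real, and
\begin{equation}\label{growth}
|Z_l|\le C\,L^l\,(1+|Y|^2)^l
\end{equation}
for some $C$ and $L$. These properties suffice to construct a source. Define
$\Xi_l$ by (\ref{ZH}). The $l$-th term of (\ref{contour}) gives
$|\Xi_l|\le CL^lr^{-l-1}$. Choose a smooth radial function $w\ge0$ of unit
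integral, supported in $R/2\le r\le R$, and put
$$
g_l=\frac{(2l+1)\,r^{2l+1}\,\Xi_l}{\int w\,r^{2l}\,d^3x}.
$$
This is a harmonic polynomial, homogeneous of degree $l$. The average of
$H_l\,\zeta^k$ over the unit sphere is $\delta_{kl}\,l!\,H_l(m)/(2l+1)!!$, so
$\int w\,g_l\,\zeta^k\,d^3x=\delta_{kl}Z_l$. Now set
\begin{equation}\label{source}
T^{00}=w\sum_{l\ge0}\operatorname{Re}g_l,\qquad j=x\times\nabla\psi,\qquad
\psi=-w\sum_{l\ge1}\frac{\operatorname{Im}g_l}{2l},\qquad T^{ik}=0 .
\end{equation}
For $r\le2R$ we have $|g_l|\le C(2l+1)(8L/R)^l$. If $R>8L$, the series therefore
converge to harmonic functions in this ball, and (\ref{source}) is smooth. It is
conserved because $\operatorname{div}j=0$. Since
$\int(n\cdot j)\zeta^l=-il\int\psi\,\zeta^l$, equation (\ref{Zstat}) shows that
it has the prescribed moments.

Finally, $x\times\nabla w=0$, so the same bound and the interior gradient
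estimate for harmonic functions give $T^{00}=w\,(M+O(L/R))$ and
$|j|=w\,O(L/R)$. For $M>0$ and large $R$ we get $T^{00}\ge2|j|$. As $T^{ik}=0$,
this implies the dominant energy condition. We arrive at our main result.

\begin{quote}\em
Suppose that the limit of an isolated source consists of finitely many particles
for all epochs and for a non-empty open set of directions. Then its exterior
field is stationary. There is a unique finite collection of distinct irreducible
spectral curves $P_\nu=0$ with non-zero real weights $p_\nu$ such that
(\ref{main}) holds for all epochs and all directions, and the field is given by
(\ref{contour}). Conversely, every such collection is realised by a smooth
stationary source. If the total mass is positive, this source can be chosen to
satisfy the dominant energy condition.
\end{quote}

The integral (\ref{contour}) is now a finite sum of residues at roots of
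$P_\nu(Y,m\cdot x)=0$, so the exterior field is an algebraic function of
position. These are the equations by which the Kerr theorem defines stationary
shear-free congruences \cite{DKS}. Products of generating functions of Kerr type
have been used to construct multi-particle Kerr--Schild solutions \cite{Bur},
but here irreducible curves of every degree occur. For example, let $K(Y)$ be a
quartic with four distinct roots and take
$$
P=\zeta^2-K(Y),\qquad F=\frac{2p\,\zeta}{\zeta^2-K(Y)} .
$$
The limit consists of two particles, which are interchanged when the direction
of the boost encircles a root of $K$. Since $P$ is irreducible, the field is not
a finite superposition of Kerr fields.

\section*{5) The one-particle case}

For $N=1$ we have $P=\zeta+a_1(Y)$ with $a_1$ of degree at most two. Every such
polynomial is $-c\cdot m(Y)$ for a unique complex vector $c$, and (\ref{main})
reduces to (\ref{Kerr}).

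\begin{quote}\em
If the limit of an isolated source consists of one particle for all epochs and
for a non-empty open set of directions, then its exterior field is the
linearised Kerr field with mass $M=Z_0$, centre $\operatorname{Re}c$ and angular
momentum $M\operatorname{Im}c$.
\end{quote}

Here Schwarzschild is included, and $M$ may have either sign. The result may be
compared with that of Kerr and Wilson \cite{KW}, who single out Kerr within the
Kerr--Schild class by the boundedness of its singularities. We have imposed no
algebraic condition on the field.

If the source is known to be stationary, fewer directions are needed. Let
$M=Z_0\ne0$, define $c$ by $Z_1=Mc\cdot m$, and put
$$
E_l(Y)=Z_l(Y)-M\,(c\cdot m(Y))^l .
$$
The limit in the direction $Y$ consists of one particle exactly when all
$E_l(Y)$ vanish. If the field is not Kerr, let $l\ge2$ be the first order with
$E_l\not\equiv0$. This polynomial has $2l$ zeros on the sphere, where a drop in
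degree counts as a zero at $Y=\infty$. So there are at most $2l$ one-particle
directions. Conversely, choose $E_l$ with any $2l$ prescribed zeros and set all
other $E_k$ to zero. Then (\ref{growth}) holds, and (\ref{source}) provides a
source which imitates Kerr in precisely those directions.

If the source is also symmetric about the $z$-axis, $Z_l$ is a multiple of
$(e_z\cdot m)^l=(-2Y)^l$, and so is $E_l$. A single zero off the axis then makes
every $E_l$ vanish identically. This is Hansen's relation between the Kerr
multipoles \cite{Hansen}, read off from one wave front.

\begin{quote}\em
Among stationary sources, the one-particle property for any infinite set of
directions characterises the Kerr field, and no finite set does. Among
stationary axisymmetric sources, one direction off the axis suffices.
\end{quote}

In particular, the transversal profile of \cite{BN96} determines the Kerr field
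within the stationary axisymmetric class.

Two remarks delimit these results. First, the particles must be monopoles. A
mass point carrying an oscillating quadrupole has all its limits concentrated on
a single null line, but it radiates.

Second, a spinning source can have the one-particle property only in four
dimensions. Consider a stationary source in dimension $D\ge5$ whose limit is one
particle in every direction. For a fixed complex null vector $m$, the moments
$Z_l=\int T^{ab}q_aq_b\,(m\cdot x)^l\,d^{D-1}x$ are polynomials of degree at most
two in $n$. For $n\perp m$ they satisfy $Z_3=Z_1^3/M^2$. Conservation gives
$Z_1=M\,m\cdot x_0+J_{ik}m^in^k$, where $J_{ik}$ is the angular momentum. The
unit vectors orthogonal to $m$ form a sphere $S^{D-4}$. On any of its great
circles $Z_3$ contains no third harmonic, so $Z_1$ contains no first harmonic.
Hence $J_{ik}m^in^k=0$ whenever $n\perp m$, which means $J_{ik}=0$. For $D=4$
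the sphere consists of two points and this obstruction disappears.

\section*{6) Conclusion}

We have calculated the ultrarelativistic limit of a general isolated source in
an arbitrary direction, and classified the fields whose limits consist of
finitely many AS particles. The main tool is the relation (\ref{recursion}),
which energy-momentum conservation imposes on the wave fronts for neighbouring
directions. It prevents the particles from accelerating and thereby excludes
radiation. The remaining freedom is a finite set of weighted algebraic curves.
The displaced particle found by Balasin and Nachbagauer corresponds to a curve of
degree one, and it is the signature of the Kerr field.

The classification concerns the field at first order in the mass. For degree one
the Kerr--Schild form turns this field into an exact vacuum solution. It would be
interesting to know whether curves of higher degree also single out explicit
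solutions of the full Einstein equations, and how the result changes for unbound
systems, which do not stay in a tube.

\end{document}
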